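\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\I}{\mathbb I}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cC}{\mathcal C}
\newcommand{\cU}{\mathcal U}

\begin{document}

\title{A Note on the Liquidity Premium of Discontinuous Payoffs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We find the leading term of the liquidity premium of a digital option in the
\c{C}etin--Jarrow--Protter model with a small illiquidity parameter $\eps$.
Its order is exactly $\sqrt\eps$, which settles a question left open by
Possama\"i, Soner and Touzi. The coefficient is explicit up to one universal
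constant, and the formula holds for all payoffs of bounded variation under
local volatility. In the Black--Scholes case we also give a two--sided estimate
for every bounded lower semicontinuous payoff, and we characterize those with a
premium of order $\eps$.
\end{abstract}

\subjclass[2020]{91G20, 93E20, 35K55}
\keywords{Super--hedging, liquidity premium, digital options, volatility control}
\maketitle

\section{Introduction and Main Results}\label{sec:1}
Super--hedging in the liquidity model of \cite{CJP} was studied in
\cite{CST,DS,GS,PST}. For regular payoffs, small friction expansions in this and
related models can be found in \cite{BLSZ,HMS,PST}. For a digital option the
first coefficient of the expansion is infinite. Possama\"i, Soner and Touzi
\cite[Section 7]{PST} proved that, with constant coefficients, the premium is
$O(\eps^a)$ for every $a<2/5$. Their numerical results suggested a true exponent
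in $[2/5,1/2]$. We are not aware of a later improvement. Here we determine the
exponent and the coefficient.

Let $W$ be a one--dimensional Brownian motion with completed natural filtration
$(\mathcal F_t)$. Fix $T,s>0$. The stock price solves
$$dS_t=\Sigma(t,S_t)\,dW_t,\quad S_0=s,\qquad \Sigma(t,x):=x\sigma(t,x).$$
We assume that the volatility $\sigma$ and the liquidity function $\ell$ are
Lipschitz, bounded and bounded away from zero on $[0,T]\times(0,\infty)$, and
that $\Sigma$ is Lipschitz in $x$, uniformly in $t$. Then $\log S$ is a uniformly
elliptic diffusion with bounded Lipschitz coefficients. Hence (see \cite{F})
$S_t$ has a density $p(t,x)$ which is positive and continuous on
$(0,T]\times(0,\infty)$, and $p(T,\cdot)$ is bounded.

Payoffs are bounded Borel functions, defined for convenience on all of $\R$, and
$\|\cdot\|$ is the supremum norm. For $\eps>0$ the super--hedging cost of $g$ is
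$$V_\eps(g):=\inf\left\{z:\ z+\int_0^T\Delta_t\,dS_t
-\eps\int_0^T\frac{d\langle\Delta\rangle_t}{4\ell(t,S_t)}\geq g(S_T)
\ \text{ a.s. for some }\Delta\right\},$$
where $\Delta$ runs over the admissible strategies of \cite{CST}. The liquidity
premium is
$$\Pi_\eps(g):=V_\eps(g)-\E[g(S_T)].$$

We use only two properties of $V_\eps$. First, $V_\eps(f)\leq V_\eps(g)$ if
$f\leq g$ a.e. on $(0,\infty)$. The second is the main result of \cite{CST} (see
also \cite[Section 2]{PST}). If $g$ is bounded and continuous, then the
super--hedging cost, as a function of the initial time and price, is the unique
bounded viscosity solution of
\begin{equation}\label{pde}
-\partial_tV-\Sigma^2\sup_{a\geq0}\left[\frac a2\,\partial_{xx}V
-\frac{\ell}{4\eps}(a-1)^2\right]=0,\qquad V(T,\cdot)=g.
\end{equation}
Moreover, comparison holds between bounded viscosity subsolutions and
supersolutions \cite[Theorem 6.1]{CST}.

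Let $\cU$ be the set of bounded, non negative, progressively measurable
processes. Given $(t,x)\in[0,T]\times(0,\infty)$ and $u\in\cU$, let $X^u$ solve
$dX^u_r=u_r\Sigma(r,X^u_r)\,dW_r$ with $X^u_t=x$. Set
\begin{align*}
\cC_{t,t'}(u)&:=\frac14\,\E\left[\int_t^{t'}(\ell\Sigma^2)(r,X^u_r)\,(u_r^2-1)^2\,dr\right],\\
w_\eps(t,x;g)&:=\sup_{u\in\cU}\left\{\E[g(X^u_T)]-\frac1\eps\,\cC_{t,T}(u)\right\},
\qquad w_\eps(g):=w_\eps(0,s;g).
\end{align*}
By conditioning on $\mathcal F_t$, we may restrict the supremum to controls which
depend only on the increments of $W$ after time $t$. Comparing with $u\equiv1$, we
may also restrict it to controls with $\cC_{t,T}(u)\leq2\eps\|g\|$.

For $\eta>0$ introduce the Moreau envelope and its mean excess
$$Q_\eta g(x):=\sup_y\left[g(y)-\frac{(y-x)^2}{4\eta}\right],\qquad
\cM_\eta(g):=\E\left[Q_\eta g(S_T)-g(S_T)\right].$$
Only the points with $|y-x|^2\leq8\eta\|g\|$ matter in the supremum. The function
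$Q_\eta g$ is bounded and Lipschitz, dominates $g$ and increases with $\eta$.
Also, $Q_\eta Q_{\eta'}=Q_{\eta+\eta'}$. The way we use $Q_\eta$ in the next lemma
is familiar from Wasserstein robust optimization, see \cite{BM}.

\begin{lemma}\label{lem.coupling}
There is a constant $A=A(T,\sigma,\ell)$ such that for all $(t,x)$, $t'\in[t,T]$
and $u\in\cU$
\begin{equation}\label{coupling}
\E\left[|X^u_{t'}-X^1_{t'}|^2\right]\leq4A\,\cC_{t,t'}(u).
\end{equation}
Consequently, $w_\eps(t,x;g)\leq\E[Q_{A\eps}g(X^1_T)]$ for every payoff $g$.
\end{lemma}
\begin{proof}
Let $\Lambda$ be the Lipschitz constant of $\Sigma$ in $x$. By the It\^o isometry
$$\E|X^u_{t'}-X^1_{t'}|^2\leq2\,\E\int_t^{t'}\Sigma^2(r,X^u_r)(u_r-1)^2dr
+2\Lambda^2\int_t^{t'}\E|X^u_r-X^1_r|^2dr.$$
Since $(u-1)^2\leq(u^2-1)^2$ for $u\geq0$, Gronwall's lemma gives (\ref{coupling})
with $A=2e^{2\Lambda^2T}/\inf\ell$. For the last claim take expectations in
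$g(X^u_T)\leq Q_{A\eps}g(X^1_T)+|X^u_T-X^1_T|^2/(4A\eps)$.
\end{proof}

Dual formulas of the following type are known, see \cite{BLSZ,DS}. We derive the
version that we need.

\begin{proposition}\label{prop.dual}
If the payoff $g$ is Lipschitz then $V_\eps(g)=w_\eps(g)$. If it is lower
semicontinuous then $V_\eps(g)\geq w_\eps(g)$.
\end{proposition}
\begin{proof}
Fix $\eps$ and a Lipschitz $g$. For $N\geq1$ define $w^N(t,x)$ as
$w_\eps(t,x;g)$, with the restriction $u\leq N$. The control set is now compact,
so $w^N$ is a continuous viscosity solution of (\ref{pde}) with $a$ restricted to
$[0,N^2]$, see \cite{FS}. Also $|w^N|\leq\|g\|$. The Hamiltonians converge locally
uniformly as $N\to\infty$. Thus the upper and lower relaxed limits
$\overline w\geq w_\eps\geq\underline w$ are a subsolution and a supersolution of
the equation in (\ref{pde}).

We check the terminal condition. Let $\cC_{t,T}(u)\leq2\eps\|g\|$. By
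(\ref{coupling}),
$m:=\E\int_t^T\Sigma^2(r,X^u_r)dr\leq C(1+x^2)(T-t)$. Writing $u^2=1+(u^2-1)$ and
using the Cauchy--Schwarz inequality, we get $\E|X^u_T-x|^2\leq m+C\sqrt m$. Hence
$|w^N(t,x)-g(x)|\leq C(1+x)(T-t)^{1/4}$ uniformly in $N$, and both relaxed limits
equal $g$ at time $T$. Comparison now yields
$\overline w(0,s)\leq V_\eps(g)\leq\underline w(0,s)$, which is the first claim.

A lower semicontinuous payoff $g$ is the increasing limit of Lipschitz payoffs
$g_n$. By monotone convergence, $V_\eps(g)\geq\sup_nw_\eps(g_n)=w_\eps(g)$.
\end{proof}

Near a jump of the payoff, Brownian scaling will remove all the parameters of the
model. The problem that remains is
\begin{equation}\label{inner}
U(L,y):=\sup_{u\in\cU}\left\{\PP\left(y+\int_0^Lu_t\,dW_t>0\right)
-\frac14\,\E\left[\int_0^L(u_t^2-1)^2dt\right]\right\}
\end{equation}
for $L>0$ and $y\in\R$. Put
$$\kappa(L):=\int_\R\left(U(L,y)-\I_{y>0}\right)dy.$$
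The integral converges absolutely by Lemma \ref{lem.inner} below. The following
theorem is our main result.

\begin{theorem}\label{thm.main}
${}$\\
(I) The limit $\kappa:=\lim_{L\to\infty}\kappa(L)$ exists, equals
$\sup_L\kappa(L)$, and satisfies $0.42<\kappa\leq4/3$.\\
(II) If $g$ has bounded variation on $(0,\infty)$, then
\begin{equation}\label{main}
\lim_{\eps\downarrow0}\frac{\Pi_\eps(g)}{\sqrt\eps}=\kappa\,\Theta(g),\qquad
\Theta(g):=\sum_{K>0}\frac{p(T,K)}{\sqrt{\ell(T,K)}}\,|g(K+)-g(K-)|^{3/2}.
\end{equation}
(III) For the digital option $g(x)=\I_{x\geq K}$,
$$V_\eps(g)=\PP\left(S_T\geq K-\kappa\sqrt{\frac{\eps}{\ell(T,K)}}\right)+o(\sqrt\eps).$$
In particular, if $\sigma$ and $\ell$ are constant then
$$\Pi_\eps(g)\sim\frac{\kappa\sqrt\eps}{K\sigma\sqrt{2\pi\ell T}}
\exp\left(-\frac{\left(\log(s/K)-\sigma^2T/2\right)^2}{2\sigma^2T}\right).$$
\end{theorem}

We prove the theorem in Section \ref{sec:2}, except for the inequality
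$\kappa>0.42$, which is proved in Section \ref{sec:4}. Section \ref{sec:3} treats
payoffs which need not have bounded variation.

\begin{remark}
To leading order, illiquidity moves the strike of a digital option, by an amount
which depends neither on the volatility nor on the initial price. The premium of
$N$ digital options grows like $N^{3/2}$, whereas for a smooth payoff it grows
like $N^2$.
\end{remark}

\begin{remark}
We do not have a closed form for $\kappa$. Formally, $\rho=1+\partial_{yy}U$
solves the porous medium type equation
$\partial_L\rho=\frac14\partial_{yy}[(\rho^+)^2]$. The proofs do not use this.
\end{remark}

\section{Proof of the Main Results}\label{sec:2}
We first establish three lemmas. The first one allows us to discard a small part
of the payoff.

\begin{lemma}\label{lem.split}
Let $f,h$ be payoffs such that $g=f+h$ is lower semicontinuous, and let
$\bar f\geq f$ be a Lipschitz payoff. Let $\lambda\in(0,1)$ and
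$A_\lambda:=1+A/(1-\lambda)$. Then
$$w_{\lambda\eps}(f)-\E[f(S_T)]-\cM_{A_\lambda\eps}(-h)\leq\Pi_\eps(g)\leq
w_{\eps/\lambda}(\bar f)-\E[f(S_T)]+\cM_{A_\lambda\eps}(h).$$
\end{lemma}
\begin{proof}
If $1/\eps_0=1/\eps_1+1/\eps_2$, then splitting the cost gives
$w_{\eps_0}(g_1+g_2)\leq w_{\eps_1}(g_1)+w_{\eps_2}(g_2)$. Together with
Proposition \ref{prop.dual} and Lemma \ref{lem.coupling}, this yields
\begin{align*}
w_{\lambda\eps}(f)&\leq w_\eps(g)+w_{\lambda\eps/(1-\lambda)}(-h)
\leq V_\eps(g)+\E[Q_{A_\lambda\eps}(-h)(S_T)],\\
V_\eps(g)&\leq w_\eps(\bar f+Q_\eps h)
\leq w_{\eps/\lambda}(\bar f)+\E[Q_{A_\lambda\eps}h(S_T)].
\end{align*}
Subtracting $\E[g(S_T)]$ gives the result.
\end{proof}

\begin{lemma}\label{lem.small}
Let $h:\R\to\R$ have finite total variation $\mathrm{TV}(h)$ and let $\zeta>0$.
Assume that every point has a neighborhood on which the oscillation of $h$ is at
most $2\zeta$. Then
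$$\limsup_{\eta\downarrow0}\frac{\cM_\eta(h)}{\sqrt\eta}
\leq2\sqrt{8\zeta}\;\mathrm{TV}(h)\,\|p(T,\cdot)\|.$$
\end{lemma}
\begin{proof}
The function $h$ has limits at $\pm\infty$. By compactness there is $r_0>0$ such
that $|h(y)-h(x)|\leq2\zeta$ whenever $|y-x|\leq r_0$. For small $\eta$ the
supremum in $Q_\eta h(x)$ can be restricted to $|y-x|\leq r_0$, and therefore to
$|y-x|\leq r:=\sqrt{8\zeta\eta}$. So $Q_\eta h(x)-h(x)$ is at most the variation
of $h$ on $[x-r,x+r]$. The integral of this variation over $x\in\R$ is
$2r\,\mathrm{TV}(h)$.
\end{proof}

Denote by $\Phi$ the standard normal distribution function.

\begin{lemma}\label{lem.inner}
The function $U(L,\cdot)$ is non decreasing,
\begin{equation}\label{sandwich}
\Phi\left(\frac{y}{\sqrt L}\right)\leq U(L,y)\leq\Phi\left(\frac{y+2}{\sqrt L}\right),
\end{equation}
and $\kappa(L)=\int_\R(U(L,y)-\Phi(y/\sqrt L))\,dy\leq4/3$. Moreover, for every
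$a>0$
\begin{equation}\label{rho}
\int_\R\left(Q_aU(L,\cdot)(y)-\Phi(y/\sqrt L)\right)dy\leq\kappa(L)+\rho_a(L),
\end{equation}
where $\rho_a(L)\to0$ as $L\to\infty$.
\end{lemma}
\begin{proof}
Monotonicity is clear, and $u\equiv1$ gives the lower bound in (\ref{sandwich}).
Let $H(y)=\I_{y>0}$. Since
$\E|\int_0^Lu\,dW-W_L|^2\leq\E\int_0^L(u_t^2-1)^2dt$, we have
$$U(L,y)\leq\E[Q_1H(y+W_L)],\qquad Q_1H(y)=\left(1-\tfrac14(y^-)^2\right)^+.$$
Now $Q_1H(y)\leq H(y+2)$, $\int_\R(Q_1H-H)\,dy=4/3$ and
$\int_\R(\Phi(y/\sqrt L)-H(y))\,dy=0$. These give the upper bound in
(\ref{sandwich}) and the statements about $\kappa(L)$.

By (\ref{sandwich}), $U(L,y+z)-U(L,y)\leq(z+2)/\sqrt L$ for $z\geq0$. Let
$\rho=\rho_a(L)$ be the positive root of $\rho^2/(4a)=(\rho+2)/\sqrt L$. A
displacement $z>\rho$ costs more than it gains, and so
$Q_aU(L,\cdot)(y)\leq U(L,y+\rho)$. Integration in $y$ gives (\ref{rho}).
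\end{proof}

Next we describe the change of scale. Let $f$ be a lower semicontinuous step
function with jumps $J_i=f(K_i+)-f(K_i-)\neq0$ at $K_1,\dots,K_n>0$, and with
$f(K_i)=\min(f(K_i-),f(K_i+))$. Fix $L>0$ and put $t_\eps:=T-L\eps$. Write
$\ell_i:=\ell(T,K_i)$, $\Sigma_i:=\Sigma(T,K_i)$ and
$$\delta_i:=\mathrm{sgn}(J_i)\sqrt{\frac{|J_i|\eps}{\ell_i}},\qquad
L_i:=\frac{L\ell_i\Sigma_i^2}{|J_i|},\qquad
\Theta_i:=\frac{p(T,K_i)|J_i|^{3/2}}{\sqrt{\ell_i}}.$$
Start $X^u$ at time $t_\eps$ from $K_i+\delta_iy$, and use the clock
$r=(t-t_\eps)\Sigma_i^2/\delta_i^2\in[0,L_i]$. In this clock
$B_r:=\Sigma_i(W_t-W_{t_\eps})/\delta_i$ is a Brownian motion. With
$Y_r:=(X^u_t-K_i)/\delta_i$ we have
\begin{equation}\label{scaled}
Y_r=y+\int_0^ru\beta\,dB,\qquad
\frac{\cC_{t_\eps,T}(u)}{\eps}=\frac{|J_i|}{4}\,\E\int_0^{L_i}\gamma\,(u^2-1)^2dr,
\end{equation}
where $\beta:=\Sigma/\Sigma_i$ and $\gamma:=\ell\Sigma^2/(\ell_i\Sigma_i^2)$ are
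evaluated at $(t,X^u_t)$. If $X^u_T$ is near $K_i$, then
$f(X^u_T)=f(K_i)+|J_i|\,\I_{Y_{L_i}>0}$.

Suppose that $u$ is a fixed bounded progressively measurable functional of $B$.
As $\eps\downarrow0$, the process $X^u$ tends to $K_i$ in $L^2$, uniformly in time.
Hence $Y_{L_i}$ converges in law to $y+\int_0^{L_i}u\,dB$, and the cost in
(\ref{scaled}) converges to the same expression with $\gamma=1$. In particular,
$N_\eps(x):=\E[f(S_T)\,|\,S_{t_\eps}=x]$ satisfies
\begin{equation}\label{free}
\lim_{\eps\downarrow0}N_\eps(K_i+\delta_iy)=f(K_i)+|J_i|\,\Phi(y/\sqrt{L_i}).
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm.main}]
${}$\\
\textbf{First step: The lower bound for step functions.}\\
We show that
\begin{equation}\label{lower}
\liminf_{\eps\downarrow0}\frac{w_\eps(f)-\E[f(S_T)]}{\sqrt\eps}
\geq\sum_{i=1}^n\Theta_i\,\kappa(L_i).
\end{equation}
Fix $m,\theta>0$ and let $\hat y:=\theta\lfloor y/\theta\rfloor$. For each $i$ and
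each of the finitely many values of $\hat y$ with $|y|\leq m$, choose a
$\theta$--optimal control $u^{i,\hat y}$ for $U(L_i,\hat y)$.

For small $\eps$ define $u\in\cU$ as follows. Up to time $t_\eps$ take $u=1$. If
$S_{t_\eps}=K_i+\delta_iy$ for some $i$ and $|y|\leq m$, continue with
$u^{i,\hat y}$, read as a functional of $B$ in the clock $r$. Otherwise continue
with $u=1$. Let $R_\eps(x)$ be the conditional expectation of the payoff minus
the penalty, given $S_{t_\eps}=x$. Outside the above $n$ intervals,
$R_\eps=N_\eps$. On them $R_\eps$ is bounded uniformly in $\eps$. Since
$y\geq\hat y$ and $(0,\infty)$ is open, the convergence in law noted above gives
$$\liminf_{\eps\downarrow0}R_\eps(K_i+\delta_iy)\geq
f(K_i)+|J_i|\left(U(L_i,\hat y)-\theta\right),\qquad|y|\leq m.$$
Furthermore,
$$w_\eps(f)-\E[f(S_T)]\geq\sum_{i=1}^n|\delta_i|\int_{-m}^m
(R_\eps-N_\eps)(K_i+\delta_iy)\,p(t_\eps,K_i+\delta_iy)\,dy.$$
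By (\ref{free}) and Fatou's lemma, the left side of (\ref{lower}) is at least
$$\sum_{i=1}^n\Theta_i\int_{-m}^m\left(U(L_i,\hat y)-\theta-\Phi(y/\sqrt{L_i})\right)dy.$$
A monotone function is a.e. continuous. Letting $\theta\downarrow0$ and then
$m\to\infty$ we obtain (\ref{lower}).

\medskip\noindent
\textbf{Second step: The upper bound near a jump.}\\
Set $F_\eps(x):=w_\eps(t_\eps,x;Q_{\eps^2}f)$. We claim that if $y_\eps\to y$ and
$y'>y$, then
\begin{equation}\label{local}
\limsup_{\eps\downarrow0}F_\eps(K_i+\delta_iy_\eps)\leq f(K_i)+|J_i|\,U(L_i,y').
\end{equation}
Fix $\theta\in(0,1/2)$. Choose a closed interval $I$ centered at $K_i$, containing
no other jump, such that $|\beta^2-1|\leq\theta$ and $|\gamma-1|\leq\theta$ on
$[t_\eps,T]\times I$ for small $\eps$. In this step the constants $C$ do not
depend on $\theta$, $\eps$ or the control.

Let $u$ be a control which depends only on $B$ and satisfies
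$\cC_{t_\eps,T}(u)\leq2\eps\|f\|$. Let $\tau$ be the exit time of $X^u$ from $I$
in the clock $r$, truncated at $L_i$. By (\ref{scaled}),
$\E\int_0^\tau(u^2-1)^2dr\leq C$. Put $b:=u\beta$ on $[0,\tau]$ and $b:=1$
afterwards. Then $b$ is an admissible control in (\ref{inner}). Before $\tau$ we
have $|b^2-1|\leq(1+\theta)|u^2-1|+\theta$, and therefore
\begin{equation}\label{cost}
\frac{|J_i|}4\,\E\int_0^{L_i}(b^2-1)^2dr\leq\frac{\cC_{t_\eps,T}(u)}{\eps}+C\theta.
\end{equation}
In particular $\E\int_0^{L_i}b^2dr\leq C$. To leave $I$, the process $Y$ has to
travel a distance of order $1/\sqrt\eps$. So by Doob's inequality
$\PP(\tau<L_i)\to0$, uniformly in $u$.

On $\{\tau=L_i\}$ we have $X^u_T\in I$ and $Y_{L_i}=y_\eps+\int_0^{L_i}b\,dB$. The
supremum in $Q_{\eps^2}f$ involves only displacements of size
$O(\eps)=o(|\delta_i|)$. Hence on this event, for small $\eps$,
$$Q_{\eps^2}f(X^u_T)\leq f(K_i)+|J_i|\,\I_{y'+\int_0^{L_i}b\,dB>0}.$$
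Combining this with (\ref{cost}) gives
$F_\eps(K_i+\delta_iy_\eps)\leq f(K_i)+|J_i|U(L_i,y')+C\theta+o(1)$. As $\theta$
is arbitrary, (\ref{local}) follows.

\medskip\noindent
\textbf{Third step: The upper bound for step functions.}\\
We show that
\begin{equation}\label{upper}
\limsup_{\eps\downarrow0}\frac{w_\eps(Q_{\eps^2}f)-\E[f(S_T)]}{\sqrt\eps}
\leq\sum_{i=1}^n\Theta_i\left(\kappa(L_i)+\rho_{A\ell_i}(L_i)\right).
\end{equation}
Let $G_\eps:=Q_{A\eps}F_\eps$, with the supremum taken over $(0,\infty)$. Consider
any control started from $(0,s)$. Given $\mathcal F_{t_\eps}$, the expected payoff
minus the penalty incurred after $t_\eps$ is at most
$$F_\eps(X^u_{t_\eps})\leq G_\eps(S_{t_\eps})+\frac{|X^u_{t_\eps}-S_{t_\eps}|^2}{4A\eps}.$$
By (\ref{coupling}), the mean of the last term is at most the expected penalty
incurred before $t_\eps$. Thus
\begin{equation}\label{dpp}
w_\eps(Q_{\eps^2}f)-\E[f(S_T)]\leq\int_0^\infty(G_\eps-N_\eps)(x)\,p(t_\eps,x)\,dx.
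\end{equation}

We first find the limit of the integrand. Since $|F_\eps|\leq\|f\|$, the supremum
in $G_\eps(K_i+\delta_iy)$ can be restricted to points $K_i+\delta_iz$ with
$|z-y|\leq C$. The quadratic term there equals $|J_i|(z-y)^2/(4A\ell_i)$. Apply
(\ref{local}) along convergent subsequences of almost maximizing $z$, and let $y'$
decrease to their limit. We get
\begin{equation}\label{Glimit}
\limsup_{\eps\downarrow0}G_\eps(K_i+\delta_iy)\leq
f(K_i)+|J_i|\,Q_{A\ell_i}U(L_i,\cdot)(y).
\end{equation}

Next we dominate the integrand. Let $d(x):=\min_i|x-K_i|$. By Lemma
\ref{lem.coupling},
$$G_\eps(x)\leq\sup_{|x'-x|\leq C_1\sqrt\eps}
\E\left[Q_{A\eps+\eps^2}f(S_T)\,\big|\,S_{t_\eps}=x'\right],$$
where $C_1$ is chosen so large that $Q_{A\eps+\eps^2}f=f$ on
$\{d>C_1\sqrt\eps\}$. If $d(x)\geq4C_1\sqrt\eps$, the random variable on the right
equals $f(x)$ unless $|S_T-x'|\geq d(x)/2$. We estimate the probability of this
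event by Chebyshev's inequality and treat $N_\eps$ in the same way. The result is
$$G_\eps(x)-N_\eps(x)\leq C\min\left(1,\frac{\eps(1+x^2)}{d(x)^2}\right),$$
which holds trivially also for $d(x)<4C_1\sqrt\eps$. So the part of the integral
in (\ref{dpp}) outside fixed small neighborhoods of the $K_i$ is $O(\eps)$. Inside
them we substitute $x=K_i+\delta_iy$, and $G_\eps-N_\eps$ is dominated by
$C\min(1,y^{-2})$. The reverse Fatou lemma, (\ref{free}), (\ref{Glimit}) and
(\ref{rho}) now give (\ref{upper}).

\medskip\noindent
\textbf{Fourth step: General payoffs.}\\
Take $n=1$ in (\ref{lower}) and (\ref{upper}). Their left sides do not depend on
$L$. Hence $\kappa(L')\leq\kappa(L)+\rho_{A\ell_1}(L)$ for all $L,L'>0$. It follows
that $\kappa(L)\to\sup_{L'}\kappa(L')$. Together with Lemma \ref{lem.inner} and
Section \ref{sec:4}, this proves (I). For a general step function $f$, the right
sides of (\ref{lower}) and (\ref{upper}) therefore both tend to $\kappa\,\Theta(f)$
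as $L\to\infty$.

Let $g$ have bounded variation. We may assume that $g(x)=\min(g(x-),g(x+))$ for
$x>0$ and that $g=g(0+)$ on $(-\infty,0]$, since this does not change
$\Pi_\eps(g)$. Fix $\zeta>0$. Let $f$ be a step function as above whose jumps are
exactly the jumps of $g$ of absolute value larger than $\zeta$. Then $h:=g-f$ and
$-h$ satisfy the assumptions of Lemma \ref{lem.small}, and
$\mathrm{TV}(h)\leq2\,\mathrm{TV}(g)$. Lemma \ref{lem.split} with
$\bar f=Q_{(\eps/\lambda)^2}f$ yields
$$\sqrt\lambda\,\kappa\,\Theta(f)-C\sqrt{A_\lambda\zeta}
\leq\liminf_{\eps\downarrow0}\frac{\Pi_\eps(g)}{\sqrt\eps}
\leq\limsup_{\eps\downarrow0}\frac{\Pi_\eps(g)}{\sqrt\eps}
\leq\frac{\kappa\,\Theta(f)}{\sqrt\lambda}+C\sqrt{A_\lambda\zeta},$$
where $C$ does not depend on $\zeta$ or $\lambda$. As $\zeta\downarrow0$ we have
$\Theta(f)\uparrow\Theta(g)<\infty$. Letting afterwards $\lambda\uparrow1$ we obtain
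(II). Statement (III) follows from (II) and the continuity of $p(T,\cdot)$.
\end{proof}

\section{The Black--Scholes Case}\label{sec:3}
In this section $\sigma$ and $\ell$ are constant. We write $p$ for the lognormal
density $p(T,\cdot)$, extended by zero to $\R$. For a payoff $g$ let
$v(t,x):=\E[g(S_T)\,|\,S_t=x]$ and
$$v^{(1)}(g):=\frac{\sigma^2}{4\ell}\,\E\left[\int_0^TS_t^2\,|\partial_{xx}v(t,S_t)|^2dt\right].$$
The expansion $\Pi_\eps(g)=\eps v^{(1)}(g)+o(\eps)$ was proved in \cite{PST} for
smooth payoffs and for a class of convex ones. As pointed out in
\cite[Section 6.2]{PST}, that proof does not cover a call spread. The next theorem
shows that the Moreau envelope always governs the size of the premium, and it
identifies the payoffs for which the expansion holds.

\begin{theorem}\label{thm.bs}
Let $g$ be bounded and lower semicontinuous.\\
(I) There are $c,C>0$, depending only on $T,s,\sigma,\ell$ and a bound for
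$\|g\|$, such that
$$\tfrac12\,\cM_{c\eps}(g)-C\eps\leq\Pi_\eps(g)\leq\cM_{C\eps}(g),\qquad0<\eps\leq c.$$
(II) If the distributional derivative of $g$ on $(0,\infty)$ belongs to
$L^2(p\,dx)$, then $\Pi_\eps(g)/\eps\to v^{(1)}(g)<\infty$. Otherwise
$\Pi_\eps(g)/\eps\to\infty$.
\end{theorem}
\begin{proof}
${}$\\
\textbf{First step: Proof of (I).}\\
The upper bound follows from
$V_\eps(g)\leq w_\eps(Q_\eps g)\leq\E[Q_{(A+1)\eps}g(S_T)]$. For the lower bound
we may assume that $g$ is Lipschitz, because $g_n\uparrow g$ implies
$Q_\eta g_n\uparrow Q_\eta g$.

Let $\eta:=c\eps$ and $r:=\sqrt{2\eta\|g\|}$. We take $c$ so small that
$r\leq\min(1,s/2)$. Let $y(x)$ be the largest maximizer in the definition of
$Q_\eta g(x)$. This function is non decreasing and $|y(x)-x|\leq2r$. It may have
jumps, so we replace it by a Lipschitz map, using the parametrization of Minty
\cite{M}. Fill in the jumps of the graph of $y$, and parametrize the resulting
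curve by $z=(x+y)/2$. The curve takes the form $(\xi(z),\psi(z))$ with
$$\xi(z)=z-\varphi(z),\qquad\psi(z)=z+\varphi(z),\qquad|\varphi|\leq r,$$
where $\varphi$ is $1$--Lipschitz. The maps $\xi,\psi$ are non decreasing and
onto, $\xi'+\psi'=2$, and $\psi=y\circ\xi$ a.e. on $\{\xi'>0\}$.

Put $\nu^2:=\int\varphi^2p\,dz$. We have $\int_0^\infty(p')^2/p\,dz<\infty$, and
$\sup_{|a|\leq1}|p''(\cdot+a)|$ is integrable. By the Cauchy--Schwarz inequality
and Taylor's formula,
\begin{equation}\label{weights}
\int\Big(|\varphi p'|+|p(\xi)-p|+|p(\psi)-p|\Big)dz\leq C(\nu+\eta).
\end{equation}
Using (\ref{weights}), then changing variables, and then the definition of $y$, we
get
\begin{align*}
\int g(\psi)p\,dz
&\geq\frac12\int g(\psi)p(\xi)\xi'dz+\frac12\int g(\psi)p(\psi)\psi'dz-C(\nu+\eta)\\
&=\frac12\,\E[g(y(S_T))]+\frac12\,\E[g(S_T)]-C(\nu+\eta)\\
&=\E[g(S_T)]+\frac12\cM_\eta(g)+\frac1{2\eta}\int\varphi^2p(\xi)\xi'dz-C(\nu+\eta).
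\end{align*}
Integration by parts gives $\int\varphi^2p\,\xi'dz=\nu^2+\frac13\int\varphi^3p'dz$.
Since $\varphi^2\leq C\eta$, it follows from (\ref{weights}) that
$\int\varphi^2p(\xi)\xi'dz\geq\nu^2-C\eta(\nu+\eta)$. Thus
\begin{equation}\label{gain}
\E[g(\psi(S_T))]-\E[g(S_T)]\geq\frac12\cM_\eta(g)+\frac{\nu^2}{2\eta}-C(\nu+\eta).
\end{equation}

We now modify $\psi(S_T)$ so that it becomes the terminal value of a controlled
process. For $z>0$ put $\tilde\varphi(z):=\max(\varphi(z),-z/2)$ and
$\tilde\psi(z):=z+\tilde\varphi(z)$. Then $|\tilde\varphi|\leq|\varphi|$,
$\tilde\psi\geq z/2$ and $0\leq\tilde\psi'\leq2$. Also $\tilde\psi=\psi$ on
$[2r,\infty)$ and $\PP(S_T\leq2r)\leq C\eta$. By the intermediate value theorem
there is $\mu$ with $|\mu-1|\leq r/s$ and $\E[\tilde\psi(\mu S_T)]=s$. The laws of
$\mu S_T$ and $S_T$ are at total variation distance at most $C|\mu-1|$. Hence
$$s|\mu-1|=\left|\E[\tilde\varphi(\mu S_T)]\right|\leq\nu+Cr|\mu-1|\leq C(\nu+\eta).$$
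Consequently, (\ref{gain}) remains true with $\tilde\psi(\mu S_T)$ in place of
$\psi(S_T)$, and
\begin{equation}\label{second}
\E[\tilde\varphi(\mu S_T)^2]\leq\nu^2+C\eta(\nu+\eta).
\end{equation}

Let $D_t:=\E[\tilde\varphi(\mu S_T)|\mathcal F_t]$ and $X_t:=\mu S_t+D_t$. Then
$X_0=s$, $X_T=\tilde\psi(\mu S_T)$, $X_t\geq\mu S_t/2$ and
$$dX_t=\sigma Z_t\,dW_t,\qquad
Z_t:=\E[\mu S_T\tilde\psi'(\mu S_T)|\mathcal F_t]\in[0,2\mu S_t].$$
So $X=X^u$ for $u:=Z/X\in[0,4]$. We have $(u^2-1)^2\leq25(u-1)^2$,
$X(u-1)=(Z-\mu S)-D$ and $dD=\sigma(Z-\mu S)\,dW$. Therefore
$$\cC_{0,T}(u)\leq C_0\,\E[D_T^2],\qquad C_0:=\tfrac{25}2\,\ell\,(1+\sigma^2T).$$
Require also that $c\leq1/(4C_0)$. Then (\ref{gain}), (\ref{second}) and
Proposition \ref{prop.dual} give
$$\Pi_\eps(g)\geq\frac12\cM_\eta(g)+\frac{\nu^2}{4\eta}-C(\nu+\eta)
\geq\frac12\cM_\eta(g)-(C^2+C)\eta.$$

\medskip\noindent
\textbf{Second step: Necessity in (II).}\\
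Assume that $\liminf_{\eps\downarrow0}\Pi_\eps(g)/\eps<\infty$. By (I),
$m:=\liminf_{\eta\downarrow0}\cM_\eta(g)/\eta<\infty$. For
$\chi\in C_c^\infty(0,\infty)$ we have
$Q_\eta g(x)\geq g(x+\eta\chi(x))-\eta\chi^2(x)/4$. Integrate against $p$, change
variables and let $\eta\downarrow0$. This gives
$$-\int g\,(\chi p)'\,dx\leq m+\frac14\int\chi^2p\,dx.$$
Replacing $\chi$ by its real multiples, we get
$|\int g\,(\chi p)'dx|^2\leq m\int\chi^2p\,dx$. By the Riesz representation
theorem, $g'\in L^2(p\,dx)$.

\medskip\noindent
\textbf{Third step: Sufficiency in (II).}\\
We begin with a payoff $f$ such that $f'\in C^\infty_c(0,\infty)$. This case is in
\cite{PST}, and it has a short proof in our setting. Let $v$ be the price function
of $f$ and let $\Gamma:=\partial_{xx}v$. The function $(1+x^2)\Gamma$ is bounded
and continuous. By It\^o's formula,
$$w_\eps(f)-\E[f(S_T)]=\sup_{u\in\cU}\,\sigma^2\,\E\int_0^T(X^u_t)^2
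\left[\frac{u_t^2-1}2\,\Gamma(t,X^u_t)-\frac{\ell(u_t^2-1)^2}{4\eps}\right]dt.$$
The bracket is at most $\eps\Gamma^2(t,X^u_t)/(4\ell)$. For the controls which
matter, $\E|X^u_t-S_t|^2=O(\eps)$ by (\ref{coupling}). So the supremum is at most
$\eps v^{(1)}(f)+o(\eps)$. The choice $u_t^2=1+\eps\Gamma(t,S_t)/\ell$ gives the
opposite inequality. Thus
\begin{equation}\label{smooth}
w_\eps(f)-\E[f(S_T)]=\eps v^{(1)}(f)+o(\eps).
\end{equation}
Moreover, $\Delta_t:=\partial_xv(t,S_t)$ satisfies
$d\Delta_t=\sigma S_t\Gamma(t,S_t)(dW_t-\sigma dt)$. It\^o's formula for
$e^{2\sigma^2t}\Delta_t^2$ yields
\begin{equation}\label{cont}
v^{(1)}(f)\leq\frac{e^{2\sigma^2T}}{2\ell}\int(f')^2p\,dx.
\end{equation}

Next, let $h\not\equiv0$ be a payoff which is locally absolutely continuous on
$(0,\infty)$. We claim that, with an absolute constant $C_2$,
\begin{equation}\label{sobolev}
\limsup_{\eta\downarrow0}\frac{\cM_\eta(h)}{\eta}\leq C_2\int(h')^2p\,dx.
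\end{equation}
The event $\{S_T\leq\eta^{1/4}\}$ has probability $o(\eta)$ and can be ignored.
Divide $[\eta^{1/4},\infty)$ into intervals $I$ of length $\sqrt{8\eta\|h\|}$, and
let $3I$ be the concentric interval of triple length. Since
$|(\log p)'(x)|\leq C(1+|\log x|)/x$, for small $\eta$ the density $p$ varies by a
factor of at most $2$ on each $3I$. Let $k_I$ be the uncentered Hardy--Littlewood
maximal function of $h'\I_{3I}$. For $x\in I$,
$$Q_\eta h(x)-h(x)\leq\sup_{a\geq0}\left[a\,k_I(x)-\frac{a^2}{4\eta}\right]=\eta\,k_I(x)^2.$$
The $L^2$ maximal inequality and summation over $I$ give (\ref{sobolev}).

Finally, let $g'\in L^2(p\,dx)$. Without changing the premium, we may take $g$
continuous on $(0,\infty)$ and equal to its infimum on $(-\infty,0]$. By mollifying
$g((x\vee\frac1n)\wedge n)$ we obtain uniformly bounded payoffs $f_n$ with
$f_n'\in C_c^\infty(0,\infty)$, such that $f_n\to g$ pointwise on $(0,\infty)$ and
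$f_n'\to g'$ in $L^2(p\,dx)$. Let $\Gamma_n$ correspond to $f_n$. By (\ref{cont}),
the processes $S_t\Gamma_n(t,S_t)$ form a Cauchy sequence in $L^2(dt\otimes\PP)$.
By dominated convergence, $\Gamma_n$ converges for $t<T$ to the second derivative
of the price function of $g$. Hence $v^{(1)}(f_n)\to v^{(1)}(g)<\infty$.

Apply Lemma \ref{lem.split} with $f=\bar f=f_n$. By (\ref{smooth}) and
(\ref{sobolev}), all the limit points of $\Pi_\eps(g)/\eps$ lie in
$$\left[\lambda v^{(1)}(f_n)-e_n,\ \lambda^{-1}v^{(1)}(f_n)+e_n\right],\qquad
e_n:=C_2A_\lambda\int(g'-f_n')^2p\,dx.$$
It remains to let $n\to\infty$ and then $\lambda\uparrow1$.
\end{proof}

\begin{remark}
Without bounded variation the premium can be much larger than $\sqrt\eps$. Let $g$
be the indicator of an open set $O$, and put
$q(r):=\PP(S_T\notin O,\ \mathrm{dist}(S_T,O)\leq r)$. Then
$\frac34q(\sqrt\eta)\leq\cM_\eta(g)\leq q(2\sqrt\eta)$. For $a>0$ and
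$O=\bigcup_{n\geq1}(1+(2n)^{-a},1+(2n-1)^{-a})$, the quantity $q(r)$ is of order
$\sum_n\min(n^{-a-1},r)$, that is, of order $r^{a/(a+1)}$. So the premium is of
order $\eps^{a/(2a+2)}$, and every exponent in $(0,1/2)$ occurs. If $O$ is dense
and $\PP(S_T\in O)<1$, the premium does not tend to zero.
\end{remark}

\section{A Numerical Bound}\label{sec:4}
We prove that $\kappa>0.42$ by means of an explicit control in (\ref{inner}). Fix
$d>0$ and set
$$\varphi(z):=(d-|z+d|)^+,\qquad e(t,z):=\E[\varphi'(z+W_t)].$$
Then $z+\varphi(z)\geq0$ for $z\geq-d$. Also $|e|\leq1$, and $e(t,\cdot)$ is odd
about the point $-d$. For $z\in\R$ the control $u_t:=1+e(L-t,z+W_t)$ satisfies
$$\int_0^Lu_t\,dW_t=W_L+\varphi(z+W_L)-\E[\varphi(z+W_L)].$$
Since $\int\varphi\,dz=d^2$, we have $\E[\varphi(z+W_L)]<d^2/\sqrt L$. Therefore
$$U\left(L,z+\frac{d^2}{\sqrt L}\right)\geq\Phi\left(\frac{z+d}{\sqrt L}\right)
-\E\int_0^L\left(e^2+e^3+\frac{e^4}4\right)(L-t,z+W_t)\,dt.$$
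Subtract $\I_{z>0}$ and integrate over $z\in\R$. The cubic term vanishes by
symmetry, and $e^4\leq e^2$. By the It\^o isometry,
$$\int_0^L\int_\R e^2(t,z)\,dz\,dt=\int_\R\mathrm{Var}\left(\varphi(z+W_L)\right)dz
\leq\int_\R\varphi^2dz=\frac{2d^3}3.$$
Thus $\kappa(L)+d^2/\sqrt L\geq d-\frac56d^3$. Taking $d=\sqrt{2/5}$ and
$L\to\infty$, we conclude that
$$\kappa\geq\frac23\sqrt{\frac25}>0.42.$$

\end{document}
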